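# Harmonic functions, invariance, and extremality for resolvents: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beznea, Cîmpean, and Röckner proved that, for a sub-Markovian resolvent with sub-invariant measure $m$, a function in $L^p(m)$, $1\le p<\infty$, is harmonic if and only if it is co-harmonic, and that it is then invariant. We determine exactly which measurable functions have these properties for every resolvent. The answer is an explicit condition on the distribution of the function. We also find the exact condition for invariance in five subclasses, among them the Markovian, the symmetric Markovian, and the recurrent resolvents, and we answer a question of these authors. As applications, we extend their extremality theorem to $\sigma$-finite invariant measures, and we find the optimal integrability of the logarithmic derivatives under which extremality of a Gibbs state is equivalent to irreducibility.

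## 1. Introduction

That a sufficiently integrable harmonic function must be invariant is a basic principle of ergodic theory and potential theory; see [13] for recurrent semigroups and [9] for symmetric Dirichlet forms. Its most general form known to us is the main theorem on invariant functions of Beznea, Cîmpean, and Röckner, [5], Theorem 2.27, also presented in the survey [4]. For a sub-Markovian resolvent $\mathcal U$ with a $\sigma$-finite sub-invariant measure $m$, and $u\in L^p(m)$, $1\le p<\infty$, it states that

$$u\text{ is harmonic}\iff u\text{ is co-harmonic}\implies u\text{ is invariant}\iff U_\alpha u=uU_\alpha1\text{ and }U^*_\alpha u=uU_\alpha^*1. \tag{1.1}$$

This paper has two aims. The first is to replace the $L^p$ hypothesis, in each part of (1.1), by one which is necessary as well as sufficient. The second is to strengthen the two applications made in [5], to invariant measures and to Gibbs states. We describe the results section by section.

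In Section 2 we prove (Theorem 2.1) that harmonicity and co-harmonicity of $u$ are equivalent for every resolvent if and only if

$$\text{for every } b\in(0,\infty]\text{ there is } c\in(0,b)\text{ with }\int_{[c<|u|\le b]}|u|\,dm<\infty. \tag{1.2}$$

All of (1.1) then holds. Theorem 2.2 gives, for six classes of resolvents, the exact condition under which harmonicity implies invariance. Corollary 2.5 does the same for the last equivalence in (1.1), and Corollary 2.6 settles the range $0<p<1$. In Proposition 2.8 we answer negatively the question of [5], Remark 2.28, iii), whether $U_\alpha u=uU_\alpha1$ alone implies invariance.

The sufficiency proofs start from the truncations $(u-c)^+$ used in [5]. We combine them with a decomposition of the line into intervals which the process cannot leave, an idea from martingale transport [3]. For necessity we construct jump processes on the given measure space, for an arbitrary given function. The analogous problem for the Dunford–Schwartz ergodic theorem was solved in [6] and [11].

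When $m$ is a probability and $\mathcal U$ is Markovian, our condition reduces to the integrability of $u^+$ or $u^-$. This threshold is not new. It appears in Kotani's criterion [10] for a one-dimensional diffusion to be a martingale, and in the recent extension of Strassen's theorem [7]. The other conditions arise from infinite mass and from killing.

In Section 3 we extend the extremality theorem [5], Theorem 4.3, to $\sigma$-finite invariant measures of Markovian resolvents which need not be recurrent.

Section 4 concerns Gibbs states. In [1] and [5], Theorem 5.7, extremality is shown to be equivalent to irreducibility when the logarithmic derivatives $b_k$ belong to $L^2(m)$. We prove the equivalence under the weaker condition

$$\int_0^1\Big(\int_0^t b_k^*(r)\,dr\Big)^{-2}dt=\infty, \tag{1.3}$$

where $b_k^*$ is the decreasing rearrangement of $|b_k|$. For every distribution of $|b_k|$ which violates (1.3), we give a counterexample.

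Statements of [5] are numbered as in its arXiv version.

## 2. Harmonic and invariant functions

**Preliminaries.** We fix a Lusin measurable space $(E,\mathcal B)$, a $\sigma$-finite measure $m\ne0$, and a measurable $u:E\to\mathbb R$. Relations between functions hold $m$-a.e.

A *resolvent* is a sub-Markovian resolvent of kernels $\mathcal U=(U_\alpha)_{\alpha>0}$ with $m\circ\alpha U_\alpha\le m$. Its adjoint with respect to $m$ is $\mathcal U^*$, and $U=\sup_\alpha U_\alpha$. It is *Markovian* if $\alpha U_\alpha1=1$, so $m$ is invariant exactly when $\mathcal U^*$ is Markovian. A set $A$ is *absorbing* if $U1_{E\setminus A}=0$ on $A$. The resolvent is *irreducible* if every absorbing set is null or conull.

By [5], Proposition 2.5, recurrence of $\mathcal U$ is equivalent to each of the following:

- $Uf=\infty$ on $[f>0]$ for all $f\ge0$;
- $Uf_0=\infty$ for some integrable $f_0\ge0$;
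- $\mathcal U^*$ is recurrent.

A recurrent resolvent is Markovian. The resolvent equation gives, for $0<\alpha<\beta$,

$$U_\beta\le U_\alpha=\sum_{n\ge0}(\beta-\alpha)^nU_\beta^{n+1},\qquad \beta U=\sum_{n\ge1}(\beta U_\beta)^n. \tag{2.1}$$

We call $u$ *harmonic* if $U_\alpha|u|<\infty$ and $\alpha U_\alpha u=u$ for some $\alpha>0$, and *co-harmonic* if this holds for $\mathcal U^*$. We call $u$ *invariant* if $u(x)=u(y)$ for $m(dx)U_\alpha(x,dy)$-a.e. $(x,y)$.

By (2.1), invariance does not depend on $\alpha$, and it is the same for $\mathcal U$ and $\mathcal U^*$. It is equivalent to the definition in [5], namely $U_\alpha(uf)=uU_\alpha f$ for all bounded $f$. It is also equivalent to the invariance of all the indicators $1_{[u>c]}$.

If $Q$ is a sub-Markovian kernel with $mQ\le m$, then

$$U_\alpha=\sum_{n\ge0}(1+\alpha)^{-n-1}Q^n \tag{2.2}$$

is a resolvent, with bounded generator $Q-1$. It inherits from $Q$ the Markov property, the invariance of $m$, and symmetry. We shall use three facts about it.

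- If $Qu=u$ and $Q|u|\le|u|+\kappa$ for a constant $\kappa$, then $Q^n|u|\le|u|+n\kappa$, so $u$ is harmonic.
- If $u$ is invariant, then $u(x)=u(y)$ for $m(dx)Q(x,dy)$-a.e. $(x,y)$.
- If $u$ is co-harmonic, then $Q^*u=u$, because $(1+\alpha)U^*_\alpha=1+Q^*U^*_\alpha$.

**The main results.**

**Theorem 2.1.** *The following statements are equivalent.*

*i) Condition (1.2) holds.*

*ii) For every resolvent, $u$ is harmonic if and only if it is co-harmonic.*

*If they hold and $u$ is harmonic, then $u$ is invariant and $\alpha U_\alpha u=\alpha U_\alpha^*u=u$ for all $\alpha>0$.*

Condition (1.2) holds in $L^p$ for $1\le p<\infty$, in weak $L^p$ for $1<p<\infty$, and whenever $(|u|-c)^+\in L^1$ for all $c>0$. It is strictly weaker than this last property. On $\mathbb N$ with counting measure it holds for $u(n)=1+1/n$, while it fails for $u(n)=1-1/n$.

**Definition.** Let $I=(a,b)$, $-\infty\le a<b\le\infty$. We attach two weights $w(s)$ to the right end $b$:

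| | sink weight | source weight |
|---|---|---|
| $b<\infty$ | $1$ | $b-s$ |
| $b=\infty$ | $\lvert s\rvert$ | $1$ |

The end $b$ is a *sink* (resp. a *source*) if, for the corresponding weight,
$$\int_{[c<u\le b]}w(u)\,dm=\infty\quad\text{for all }c<b.$$
For the left end, apply this definition to $-u$ and $-a$. Every source is a sink.

These notions are modelled on Feller's classification of boundary points. Consider the following properties of $I$.

(A$_0$) Each end is a sink or is equal to $0$.

(A) Each end is a sink.

(B) $I=\mathbb R$, or $\int_{[a<u<b]}\min(1,u-a,b-u)\,dm=\infty$.

(C) Each finite end is a source.

(D) $I=\mathbb R$.

An *obstruction* for one of the classes below is an interval $I$ with $m(u\in I)>0$ which has the listed properties.

| | class of resolvents | properties |
|---|---|---|
| 1 | all | (A$_0$) |
| 2 | Markovian | (A) |
| 3 | with $m$ invariant | (A$_0$), (B) |
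| 4 | Markovian, with $m$ invariant | (A), (B) |
| 5 | Markovian and symmetric | (A), (C) |
| 6 | recurrent | (A), (D) |

**Theorem 2.2.** *For each of the six classes the following statements are equivalent.*

*i) There is no obstruction.*

*ii) For every resolvent of the class, if $u$ is harmonic then it is invariant.*

*For classes 4 and 6 they are also equivalent to:*

*iii) For every resolvent of the class, if $u$ is harmonic then it is co-harmonic.*

**Intervals which cannot be left.** Both sufficiency proofs rest on the next lemma.

**Lemma 2.3.** *Let $P$ be a sub-Markovian kernel with $mP\le m$, $P|u|<\infty$, and $Pu=u$. Then one of the following holds.*

*a) $u(x)=u(y)$ for $m(dx)P(x,dy)$-a.e. $(x,y)$, and $P1=1$ on $[u\ne0]$.*

*b) There is an interval $I$ with $m(u\in I)>0$ which satisfies (A$_0$). The same interval satisfies:*

- *(A), if $P1=1$;*
- *(B), if $mP=m$;*
- *(C), if $P1=1$ and $P$ is symmetric;*
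- *(D), if every bounded $f\ge0$ with $Pf\le f$ satisfies $Pf=f$.*

*Proof.* Add a point $\partial$ with $u(\partial)=0$, and put $\bar P(x,\cdot)=P(x,\cdot)+(1-P1(x))\delta_\partial$. Then $\bar P1=1$ and $\bar Pu=u$. For $c\in\mathbb R$ let
$$\Delta_c=\bar P(u-c)^+-(u-c)^+ .$$
This equals $\bar P(u-c)^+$ on $[u\le c]$ and $\bar P(c-u)^+$ on $[u\ge c]$. It is nonnegative and continuous in $c$, so by Fatou's lemma the set $O=\{c: m(\Delta_c)>0\}$ is open. For $c\notin O$ and $m(dx)\bar P(x,dy)$-a.e. $(x,y)$,

$$u(x)\le c\Rightarrow u(y)\le c,\qquad u(x)\ge c\Rightarrow u(y)\ge c. \tag{2.3}$$

If $O$ is empty, then (2.3) for all rational $c$ gives a).

Otherwise let $I=(a,b)$ be a component of $O$, and put $G=[a<u<b]$. The finite ends of $I$ satisfy (2.3). Hence $\bar P$ moves points of $G$ only into $[a\le u\le b]$, and never moves a point outside $G$ into $G$. Also, for $c\in I$, $\Delta_c$ vanishes outside $G$. In particular $m(G)>0$.

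*(A$_0$) and (A).* Suppose that $b$ is not a sink, and that $b\ne0$ or $P1=1$. Choose $c\in I$, with $c>0$ if $b>0$, such that $f=(u-c)^+1_{[u\le b]}$ is integrable. If $b\ne0$ then $f(\partial)=0$, so in either case $Pf=\bar Pf$. Therefore $Pf=f+\Delta_c$ on $G$, $Pf=f$ on $[u=b]$, and $f=0$ elsewhere. Thus
$$m(f)\ge m(Pf)\ge m(f)+m(\Delta_c),$$
which contradicts $c\in O$. For the left end, use $-u$.

*(B) and (D).* Suppose $I\neq\mathbb R$, say $a>-\infty$. Put
$$\varepsilon=\min(1,(b-a)/2),\quad c=a+\varepsilon,\quad \varphi(s)=\min(\varepsilon,s-a,b-s),\quad f=\varphi(u)1_G.$$
The function $\varphi(s)+(s-c)^+$ is concave, and $\varphi\ge0$ on $[a,b]$. By Jensen's inequality, $Pf\le\bar P\varphi(u)\le f-\Delta_c$ on $G$. Outside $G$ we have $Pf=f=0$. This contradicts the hypothesis for (D). If $mP=m$, it forces $m(f)=\infty$, which gives (B).

*(C).* By symmetry, $P$ does not move points of $G$ out of $G$. Suppose $b$ is finite and not a source. Put $v=(b-u)1_G$ and $f=(u-c)^+1_G$, with $c\in I$ so close to $b$ that $m(vf)<\infty$. Then $Pv=v$ and $Pf=f+\Delta_c$. Hence
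$$m(vf)+m(v\Delta_c)=m(vPf)=m(fPv)=m(vf),$$
again a contradiction. For the left end, use $-u$. ∎

*Proof of Theorem 2.1.* i) ⇒ ii) and the last assertion. Let $u$ be harmonic and $P=\alpha U_\alpha$. By (1.2), no right end $b>0$ and no left end $a<0$ is a sink. So no interval satisfies (A$_0$), and alternative a) of Lemma 2.3 holds.

Every cover of $(0,\infty)$ by intervals of the form $(c,b]$ has a countable subcover. Thus, by (1.2), $[u\ne0]$ is a countable union of sets $A=[c<|u|\le b]$ of finite measure. For each of them $P1_A=1_A$, so the resolvent equation gives $\beta U_\beta1_A=1_A$ for all $\beta>0$. Then
$$\int_A\beta U^*_\beta1\,dm=m(\beta U_\beta1_A)=m(A).$$
It follows that $\beta U_\beta1=\beta U^*_\beta1=1$ on $[u\ne0]$. Since $u$ is invariant, $\beta U_\beta u=\beta U_\beta^*u=u$. Exchanging $\mathcal U$ and $\mathcal U^*$ completes this part.

ii) ⇒ i). Suppose (1.2) fails at $b$. Replacing $u$ by $-u$ if necessary, we have $\int_{[c<u\le b]}u\,dm=\infty$ for all $c\in(0,b)$. Choose inductively disjoint sets $A_0,A_1,\dots\subset[0<u\le b]$ such that $\sup_{A_n}u\le\inf_{A_{n+1}}u$ and the numbers $Z_n=\int_{A_n}u\,dm$ are positive, finite, and increasing. To do so, take them inside $[u=b]$ if this set has infinite measure, and with $\sup_{A_n}u<b$ otherwise. Define
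$$Q(x,dy)=Z_{n+1}^{-1}\,u(x)\,1_{A_{n+1}}(y)\,m(dy)\quad\text{for }x\in A_n,$$
and $Q(x,\cdot)=\delta_x$ elsewhere. Then $Q1\le1$, $mQ\le m$, $Qu=u$, and $Q|u|=|u|$. But $Q^*u=0\ne u$ on $A_0$. So for the resolvent (2.2), $u$ is harmonic and not co-harmonic. ∎

**Construction of resolvents from an obstruction.** We build kernels by averaging flows on countable graphs.

Let $(A_i)$ be a countable family of disjoint sets of finite positive measure, with $u$ bounded on each. Let $h_i$ be a probability density with $[h_i>0]=A_i$. Take independent points $\xi_i$ with laws $h_i\cdot m$, and put $s_i=u(\xi_i)$.

A *flow* is a family $F_{ij}\ge0$, $i\ne j$, of Borel functions of $(s_k)$. For each $i$, all but finitely many $F_{ij}$ must vanish identically. We also require, for some constant $M$,

$$h_i(\xi_i)\sum_jF_{ij}\le M,\qquad\sum_jF_{ij}(s_j-s_i)=0,\qquad\sum_jF_{ji}\le\sum_jF_{ij}. \tag{2.4}$$

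We call these the rate, drift, and balance conditions. The flow is *balanced* if the last one is an equality for all $i$.

**Lemma 2.4.** *Given a flow, put $Qf=f$ outside $\bigcup A_i$, and for $x\in A_i$ put*
$$Qf(x)=f(x)+\frac{h_i(x)}M\,\mathbb E\Big[\sum_jF_{ij}\big(f(\xi_j)-f(x)\big)\,\Big|\,\xi_i=x\Big].$$
*Then $Q$ is a Markovian kernel with $Qu=u$ and $mQ\le m$. It is symmetric if $F$ is symmetric. If $F$ is balanced, then $mQ=m$ and*

$$M\int_{A_j}(Q^*u-u)\,dm=\mathbb E\sum_iF_{ij}(s_i-s_j), \tag{2.5}$$

*provided $u$ is bounded on the union of the sets $A_i$ with $F_{ij}\not\equiv0$.*

*Proof.* The rate condition makes $Q$ a Markovian kernel, and the drift condition gives $Qu=u$. Off the diagonal, $m(dx)Q(x,dy)$ equals $M^{-1}\mathbb E\sum F_{ij}\delta_{(\xi_i,\xi_j)}$, which gives the assertion on symmetry. For bounded $f$ supported in $A_j$, and $g$ bounded on the sets involved,
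$$M\,m\big(g(Qf-f)\big)=\mathbb E\Big[f(\xi_j)\sum_i\big(F_{ij}g(\xi_i)-F_{ji}g(\xi_j)\big)\Big].$$
The terms are integrable because $\mathbb E\sum_iF_{ji}\le Mm(A_j)$. Taking $g=1$ gives the assertions on $mQ$. Taking $g=u$ and $f=1_{A_j}$ gives (2.5). ∎

*Proof of Theorem 2.2.* i) ⇒ ii). Apply Lemma 2.3 to $P=\alpha U_\alpha$. For class 6 we must check the hypothesis for (D). If $f\ge0$ is bounded and $Pf\le f$, then $\alpha U(f-Pf)\le f$ by (2.1), and recurrence gives $Pf=f$.

ii) ⇒ iii) holds in classes 4 and 6, because $\mathcal U^*$ is Markovian there.

Now let $I=(a,b)$ be an obstruction. We construct a resolvent of the class for which $u$ is harmonic but not invariant. In classes 4 and 6, $u$ will not be co-harmonic either. Until Step 6 we assume (A).

*Step 1: the sets.* Choose $A_0$ of finite positive measure with $u(A_0)\subset[c_-,c_+]\subset I$, and let $h_0$ be constant on $A_0$. Let $w$ be the sink weight of $b$, or its source weight if $b$ is a source; each step will say which.

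Choose inductively disjoint sets $A_n\subset[u\le b]$, $n\ge1$, of finite measure, on which $u$ is bounded and $w(u)>0$, such that $1\le\int_{A_n}w(u)\,dm<\infty$ and

$$b-s_n\le\tfrac12(b-s_{n-1})\ \text{ if }b<\infty,\qquad s_n\ge2|s_{n-1}|+1\ \text{ if }b=\infty. \tag{2.6}$$

Here (2.6) is required for all $s_n\in u(A_n)$ and all $s_0\in[c_-,c_+]$. If $w$ is the sink weight and $m(u=b)=\infty$, take all these sets inside $[u=b]$. Otherwise take $\sup_{A_n}u<b$, which allows the induction to continue.

Let $h_n$ be proportional to $w(u)1_{A_n}$, so that $h_n\le w(u)$. Define $A_{-n}$ and $h_{-n}$ in the same way at the end $a$.

Put $d(s)=b-s$ if $b<\infty$, and $d(s)=|s|$ if $b=\infty$. By (2.6),

$$s_{n+1}-s_n\ge\tfrac12d(s_n),\qquad s_n-s_{n-1}\ge\tfrac12d(s_n)\qquad(n\ge1). \tag{2.7}$$

The same holds at the end $a$, and the two gaps adjacent to $s_0$ are bounded below. Entries $F_{ij}$ not specified below are zero.

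*Step 2: $I$ satisfies (C).* Use the source weight at finite ends and the sink weight at infinite ends, so that $w=d$. Put
$$F_{n,n+1}=F_{n+1,n}=\frac1{s_{n+1}-s_n},\qquad n\in\mathbb Z.$$
The drift at each $n$ is $1-1=0$. By (2.7), $\sum_jF_{nj}\le4/w(s_n)$ for $n\ne0$. So this is a symmetric flow.

We also need a non-symmetric variant. With $\eta=1/(s_1-s_{-1})$, change four entries:
$$F_{-1,1}=F_{0,-1}=\eta,\qquad F_{-1,0}=0,\qquad F_{0,1}=\frac1{s_1-s_0}-\eta.$$
No row sum increases, and a direct check at $-1,0,1$ shows that the flow is still balanced and has zero drift. For $j=-1$, the sum in (2.5) equals $-1+\eta(s_0-s_{-1})<0$. So $Q^*u\ne u$.

*Step 3: $a$ is finite and $b$ is a source.* Use the sink weight at $a$ and the source weight at $b$. Put $\gamma_n=(s_n-a)/(s_{n+1}-s_n)$, with $\gamma_n=0$ if $s_n=a$, and
$$F_{n,n+1}=\gamma_n,\qquad F_{n+1,n}=\gamma_n+1.$$
This family is balanced. Its drift vanishes because
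$$\gamma_n(s_{n+1}-s_n)=s_n-a=(\gamma_{n-1}+1)(s_n-s_{n-1}).$$
For $n<0$ we have $\gamma_n\le1$, so the row sum is at most $3$. For $n\ge1$ it is at most $4(s_n-a)/d(s_n)$, whose product with $w(s_n)$ is bounded. So $F$ is a flow. For $j=0$, the sum in (2.5) equals $s_1-s_{-1}>0$, so $Q^*u\ne u$.

*Step 4: $a$ is finite.* Use the sink weight at both ends. For $n\ge1$ and $c\in[c_-,c_+]$ let
$$\lambda_n(t)=\frac{t-s_{-n}}{s_n-s_{-n}},\qquad p_n=\lambda_n(c),\qquad p_{-n}=1-p_n .$$
For $i=\pm n$ put

$$F_{i,n+1}=p_i\lambda_{n+1}(s_i),\qquad F_{i,-n-1}=p_i\big(1-\lambda_{n+1}(s_i)\big). \tag{2.8}$$

The drift at $i$ is zero and the row sum is $p_i\le1$. If $b=\infty$, then also $p_n\le(c-a)/(s_n-a)$. So the rate condition holds. Since $\lambda_{n+1}$ is affine, the column sum at $\pm(n+1)$ is $p_{\pm(n+1)}$.

Taking $c=s_0$ and $F_{0,\pm1}=p_{\pm1}$, we obtain a flow. It is balanced at every index except $0$.

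*Step 5: $a$ is finite and some compact $J\subset I$ has $m(u\in J)=\infty$.* By compactness there is $c\in I$ such that $m(|u-c|<\varepsilon)=\infty$ for all $\varepsilon>0$. Take $[c_-,c_+]=[c-\delta,c+\delta]\subset I$, discard $A_0$, and use (2.8) with this fixed $c$.

Add disjoint sets $A_{n'}$, $n\ge1$, with $1\le m(A_{n'})<\infty$ and $|u-c|\le2^{-n-2}\delta$ on $A_{n'}$. Give them constant densities, and write $t_n=s_{n'}$. With $\phi_n=1-2^{-n}$, and omitting terms which contain $\phi_0=0$, put
$$F_{n',(n-1)'}=\phi_{n-1},\qquad F_{n',1}=\phi_n\lambda_1(t_n)-\phi_{n-1}\lambda_1(t_{n-1}).$$
Define $F_{n',-1}$ like $F_{n',1}$, with $1-\lambda_1$ in place of $\lambda_1$.

These entries are nonnegative. Indeed $|s_{\pm1}-c|\ge\delta$, so for $n\ge2$
$$\frac{\lambda_1(t_n)}{\lambda_1(t_{n-1})}\ge\frac{1-2^{-n-2}}{1+2^{-n-1}}\ge1-2^{-n}\ge\frac{\phi_{n-1}}{\phi_n},$$
and likewise for $1-\lambda_1$.

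At $n'$ the row sum and the column sum both equal $\phi_n\le1$. The drift is zero, because
$$F_{n',1}s_1+F_{n',-1}s_{-1}=\phi_nt_n-\phi_{n-1}t_{n-1}.$$
The column sums at $\pm1$ telescope to $p_{\pm1}$. So $F$ is a balanced flow. For $j=1$ the sum in (2.5) is negative, so $Q^*u\ne u$.

*Step 6: conclusion.* Each kernel $Q$ obtained above moves mass into $A_1$ from points where $u$ is smaller, so $u$ is not invariant.

Each also satisfies $Q|u|\le|u|+\kappa$. If $a$ is finite, then $|u|\le u+2|a|$ on the absorbing set $\bigcup A_i$, and $\kappa=2|a|$ works. The case of finite $b$ is the same. If $I=\mathbb R$, then $Q|u|=|u|$ outside $H=A_{-1}\cup A_0\cup A_1$, and $Q|u|$ is bounded on $H$. Hence $u$ is harmonic for the resolvent (2.2).

*Class 5.* Use the symmetric flow of Step 2.

*Class 6.* Use the non-symmetric flow of Step 2. We check recurrence. Run the chain with kernel $Q$ from a point of $\bigcup A_n$. Until it enters $H$, the value of $|u|$ along the chain is a nonnegative martingale, and so it converges. Each jump changes this value by at least $1$, and the chain never stays at a point forever. Hence it enters $H$ almost surely, and therefore visits $H$ infinitely often.

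Since $U=\sum_{n\geq 0} Q^n$, we get $U1_H=\infty$ on $\bigcup A_n$. Elsewhere $Q(x,\cdot)=\delta_x$. So $Uf_0=\infty$ for $f_0=1_H+f$, where $f>0$ is any integrable function.

*Class 4.* If (C) holds, use the non-symmetric flow of Step 2. Otherwise we may assume that $a$ is finite and not a source. By (B), either $b$ is a source or some compact subinterval of $I$ carries infinite mass. Use Step 3 or Step 5 accordingly.

*Class 2.* Use Step 2 if $I=\mathbb R$. Otherwise use Step 4, applied to $u$ or $-u$.

*Classes 1 and 3.* If (A) holds, use classes 2 and 4. Otherwise we may assume that $a=0$ is not a sink. Adjoin to $E$ a copy of $\mathbb N$ with counting measure, and set $u=0$ on it. Now (A) holds. Apply Step 4 for class 1, and Step 3 or Step 5 for class 3, with $A_{-n}=\{n\}$.

No flow leads from $\mathbb N$ to $E$. Hence the restriction of $Q$ to $E$ is sub-Markovian and satisfies $Qu=u$ and $mQ\le m$, with equality in class 3. It still moves mass into $A_1$ from points where $u$ is smaller. ∎

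**Consequences.** In the next statements, a relation involving $U_\alpha u$ includes the requirement $U_\alpha|u|<\infty$, and likewise for $\mathcal U^*$.

**Corollary 2.5.** *The following statements are equivalent.*

*i) There is no obstruction for class 5.*

*ii) For every resolvent, $u$ is invariant if and only if $U_\alpha u=uU_\alpha1$ and $U_\alpha^*u=uU_\alpha^*1$ for some $\alpha>0$.*

*Proof.* An invariant function clearly satisfies both relations. Assume i) and the two relations, and put $R=\frac\alpha2(U_\alpha+U_\alpha^*)$. The kernel $Pf=Rf+(1-R1)f$ is Markovian and symmetric, and $Pu=u$. By Lemma 2.3, $u$ is invariant. The implication ii) ⇒ i) is contained in Theorem 2.2 for class 5. ∎

**Corollary 2.6.** *a) Harmonicity of $u$ implies its invariance for every recurrent resolvent if and only if $u^+$ or $u^-$ belongs to $L^1+L^\infty$.*

*b) Let $u\in L^p(m)$, $0<p<1$. Harmonicity implies invariance throughout class 1 if and only if $u\in L^1$. It does so throughout any one of the classes 3–6 if and only if $u^+$ or $u^-$ is integrable.*

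*Proof.* The end $+\infty$ is a sink exactly when $u^+\notin L^1+L^\infty$, which gives a). In b), this is equivalent to $u^+\notin L^1$, and no finite nonzero end is a sink. So the only candidates are $(0,\infty)$, $(-\infty,0)$, and $\mathbb R$. The first two fail (B), (C), and (D), since $\min(1,|u|)$ is integrable. ∎

Assertion a) contains the results for bounded functions, and for integrable functions with bounded negative part, in [13] and [5], Proposition 2.29. Adding irreducibility, we obtain an exact Liouville theorem.

**Corollary 2.7.** *A nonconstant function $u$ is harmonic for some irreducible, Markovian, symmetric resolvent if and only if almost all its values lie in one interval satisfying (A) and (C).*

*Proof.* For such a resolvent $u$ is not invariant, so Lemma 2.3 provides an interval $I$. The set $[u\in I]$ is absorbing, as shown in the proof of (C), and hence conull.

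Conversely, fix the sets $A_n$, $n\ne0$, of Step 2. Cover $[u\in I]$, up to a null set, by countably many sets $A^j$ of finite positive measure, with $u(A^j)$ relatively compact in $I$. For $n_j$ large, $A^j$ and the sets $A_n$ with $|n|\ge n_j$ form, after renumbering, a sequence satisfying (2.6). Let $Q_j$ be the associated symmetric kernel, with constant $\kappa_j$. Put $Q=\sum\varepsilon_jQ_j$, where $\varepsilon_j>0$, $\sum\varepsilon_j=1$, and $\sum\varepsilon_j\kappa_j<\infty$.

If $x$ belongs to a member of one of these sequences, then $Q(x,\cdot)$ charges every non-null subset of the two neighbouring members. So an absorbing set of positive measure contains one whole sequence, up to a null set. Any two sequences share members, so the set is conull. ∎

We now answer the question of [5], Remark 2.28, iii).

**Proposition 2.8.** *The following statements are equivalent.*

*i) For every resolvent, if $U_\alpha u=uU_\alpha1$ for all $\alpha>0$, then $u$ is invariant.*

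*ii) Outside a null set, $u$ takes at most two values.*

*Proof.* Under ii), $u$ is constant or an affine function of an indicator $1_A$. The relation $U_\alpha1_A=1_AU_\alpha1$ says that $A$ and its complement are absorbing, so i) holds.

If ii) fails, choose sets $A_{-1},A_0,A_1$ of finite positive measure whose images under $u$ lie in three disjoint compact intervals, in increasing order. Let $\xi_{\pm1}$ be independent, with the normalized restrictions of $m$ to $A_{\pm1}$ as laws. From $x\in A_0$, let $Q$ jump to $\xi_1$ with probability $\lambda_1(u(x))$, in the notation of Step 4, and to $\xi_{-1}$ otherwise. Elsewhere put $Q(x,\cdot)=\delta_x$.

Then $Q1=1$, $Qu=u$, $Q|u|-|u|$ is bounded, and $mQ\le Nm$ for some $N\ge1$. The kernel $R=Q/N$ satisfies $mR\le m$ and $R^nu=uR^n1$. Its resolvent (2.2) contradicts i). ∎

## 3. Extremality of $\sigma$-finite invariant measures

In this section $\mathcal U$ is Markovian and $m$ is invariant. We write $m_1\wedge m_2$ for the largest measure dominated by both $m_1$ and $m_2$.

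**Theorem 3.1.** *The following statements are equivalent.*

*i) Every invariant set is null or conull.*

*ii) Every $\sigma$-finite invariant measure $u\cdot m$ whose density has no obstruction for class 4 is a multiple of $m$.*

*iii) If $m=m_1+m_2$, where $m_1$ and $m_2$ are invariant and $m_1\wedge m_2$ is finite, then $m_1$ and $m_2$ are multiples of $m$.*

*If $\mathcal U$ is symmetric or recurrent, they are equivalent to irreducibility. If $\mathcal U$ is recurrent, the restrictions on $u$ and on $m_1\wedge m_2$ can be dropped.*

*Proof.* The measure $u\cdot m$ is invariant exactly when $\alpha U_\alpha^*u=u$ for all $\alpha$, and $\mathcal U^*$ belongs to class 4.

i) ⇒ ii). By Theorem 2.2, $u$ is invariant, and hence constant.

ii) ⇒ iii). Let $u=dm_1/dm$, so $0\le u\le1$. An interval satisfying (A) lies in $(0,1)$. On $[a<u<b]$ we then have $\min(1,u-a,b-u)\le\min(u,1-u)$. The integral of the right side is at most $(m_1\wedge m_2)(E)$, so (B) fails.

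iii) ⇒ i). For an invariant set $A$, take $m_1=1_A\cdot m$ and $m_2=1_{E\setminus A}\cdot m$.

In the symmetric and recurrent cases, absorbing sets are invariant by [5], Proposition 2.31. In the recurrent case, Corollary 2.6, a) applies to $\mathcal U^*$ and to every nonnegative density. ∎

For a probability $m$, iii) is ordinary extremality, and we recover the equivalence in [5], Theorem 4.3. The recurrent case is classical for Markov operators; see [8].

Call an invariant measure *extremal* if, whenever it is a sum of two invariant measures, both are multiples of it. The next result extends the singularity of distinct extremal probabilities, [5], Proposition 4.4.

**Corollary 3.2.** *Let $\mu$ and $\nu$ be non-proportional extremal $\sigma$-finite invariant measures of a Markovian resolvent. Then $\mu\wedge\nu$ is either zero or infinite.*

*Proof.* Suppose $\mu\wedge\nu$ is finite, and take $m=\mu+\nu$ and $u=d\mu/dm$. As in the preceding proof, $u$ is invariant. So the restrictions of $\mu$ and $\nu$ to $[u>c]$ and to $[u\le c]$ are invariant measures. By extremality, $u$ is constant $\mu$-a.e. and constant $\nu$-a.e. The two constants differ, since $\mu$ and $\nu$ are not proportional. Hence $\mu\perp\nu$. ∎

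**Remark 3.3.** Brownian motion on $\mathbb R$ with unit drift is irreducible, and both $dx$ and $e^{2x}dx$ are invariant. Taking $m$ to be their sum shows that the finiteness condition in Theorem 3.1, iii) cannot be omitted in general.

## 4. Extremality of Gibbs states

Let $E$ be a Lusin locally convex space, so that its Borel $\sigma$-algebra is generated by the dual $E'$. Let $\mathcal FC_b^\infty$ be the space of functions $g(l_1,\dots,l_n)$ with $g\in C_b^\infty(\mathbb R^n)$ and $l_i\in E'$. Fix a countable set $K\subset E\setminus\{0\}$ with $\sum_{k\in K}l(k)^2<\infty$ for all $l\in E'$, and Borel functions $b_k$, $k\in K$.

The set $\mathcal G^b$ of *Gibbs states* consists of the probabilities $\mu$ such that, for all $k\in K$, we have $b_k\in L^1(\mu)$ and
$$\int\partial_k\varphi\,d\mu=-\int\varphi\, b_k\,d\mu,\qquad\varphi\in\mathcal FC_b^\infty .$$
In [1] and [5], $b_k\in L^2(\mu)$ is required. For such a measure the two notions of extremality agree, since each convex component of $\mu$ is dominated by a multiple of $\mu$.

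Fix $m\in\mathcal G^b$. Let $\mathcal E_{m,k}$ be the closure in $L^2(m)$ of the form $\int(\partial_k\varphi)^2dm$ on $\mathcal FC_b^\infty$; closability is checked below. As in [5], let $\mathcal E_m=\frac12\sum_k\mathcal E_{m,k}$, defined on those $f\in\bigcap_kD(\mathcal E_{m,k})$ for which the sum is finite.

This is a recurrent symmetric Dirichlet form. By [5], Lemma 5.1 and Corollary 5.4, the harmonic functions in $L^2(m)$ are its elements of zero energy, and it is irreducible if and only if all of them are constant.

Write $\mathcal G^b_{m,ac}$ and $\mathcal I_{m,ac}$ for the Gibbs states, respectively the invariant probabilities of its resolvent, which are absolutely continuous with respect to $m$. Finally, put

$$\omega_k(t)=\int_0^tb_k^*(r)\,dr=\inf_{\lambda\ge0}\Big(\lambda t+\int(|b_k|-\lambda)^+dm\Big). \tag{4.1}$$

**Reduction to lines.** We use the disintegration method of [2]. Fix $k$, choose $l\in E'$ with $l(k)=1$, and identify $E$ with $\ker l\times\mathbb R$ by $(x,s)\mapsto x+sk$. Write $m=\pi(dx)\,m_x(ds)$, where the $m_x$ are probabilities. For $f,h\in L^1(m)$,

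$$\int f\,\partial_k\varphi\,dm=-\int h\varphi\,dm\ \text{ for all }\varphi\in\mathcal FC_b^\infty\iff(fm_x)'=hm_x\ \text{ for $\pi$-a.e. }x, \tag{4.2}$$

with the derivative taken in the sense of distributions. For "⇒", test with $\psi(x)\chi(s)$, where $\psi$ is cylindrical and $\chi$ runs through a countable $C^1$-dense family in $C_c^\infty(\mathbb R)$. For "⇐", integrate by parts on each line.

Taking $f=1$, we get $m_x=\rho_x\,ds$, with $\rho_x\in W^{1,1}(\mathbb R)$ continuous and $\rho_x'=b_k\rho_x$. We say that $f$ is *$k$-constant* if, for $\pi$-a.e. $x$, the function $f(x,\cdot)$ is a.e. constant on each component of the open set $[\rho_x>0]$.

Suppose $\varphi_n\to f$ and $\partial_k\varphi_n\to h$ in $L^2(m)$. Along a subsequence, the convergence holds in $L^2_{loc}([\rho_x>0])$ for a.e. $x$. So $h(x,\cdot)$ is the derivative of $f(x,\cdot)$ on that set. This proves closability. It also shows that elements of zero $\mathcal E_{m,k}$-energy are $k$-constant.

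**Lemma 4.1.** *a) For a probability density $f$, we have $f\cdot m\in\mathcal G^b$ if and only if, for all $k$, $f$ is $k$-constant and $fb_k\in L^1(m)$.*

*b) If (1.3) holds for $k$, then every $k$-constant $f\in L^2(m)$ belongs to $D(\mathcal E_{m,k})$ and has zero energy.*

*Proof.* a) We apply (4.2) with $h=fb_k$. If $(f\rho_x)'=b_kf\rho_x$, the quotient rule gives $f'=0$ on $[\rho_x>0]$.

Conversely, let $f$ take the value $f_J$ on each component $J$. Since $\rho_x$ vanishes at the finite ends of $J$, we have $(\rho_x1_J)'=b_k\rho_x1_J$. For a.e. $x$ the series $\sum_Jf_J\rho_x1_J$ converges in $W^{1,1}$, so $(f\rho_x)'=b_kf\rho_x$.

b) Define $\omega_x(t)$ by the infimum in (4.1), with $m_x$ in place of $m$. It is positive for $t>0$ and increasing, and $\int\omega_x(t)\,\pi(dx)\le\omega_k(t)$.

We first show that $\int_0^1\omega_x^{-2}dt=\infty$ for a.e. $x$. Suppose this integral is at most $N$ on a set $B$ with $\pi(B)>0$. Hölder's inequality gives
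$$\pi(B)^3\le\Big(\int_B\omega_x(t)\,d\pi\Big)^2\int_B\omega_x(t)^{-2}d\pi\le\omega_k(t)^2\int_B\omega_x(t)^{-2}d\pi.$$
Hence $\int_0^1\omega_k^{-2}dt\le N\pi(B)^{-2}$, contrary to (1.3).

Next let $s_0$ be a finite left end of a component $J$, and put $t(s)=\int_{s_0}^s\rho_x$. For $s\in J$,
$$\rho_x(s)\le\int_{s_0}^s|b_k|\rho_x\le\omega_x(t(s)).$$
Since $dt=\rho_x\,ds$, it follows that for every $s_1\in J$

$$\int_{s_0}^{s_1}\frac{ds}{\rho_x}\ge\int_0^{t(s_1)}\frac{dt}{\omega_x(t)^2}=\infty. \tag{4.3}$$

The same holds at finite right ends.

Finally, let $(p,q)\in L^2(m)^2$ be orthogonal to all the pairs $(\varphi,\partial_k\varphi)$. By (4.2), for a.e. $x$ the function $q\rho_x$ has a continuous version $\theta\in W^{1,1}(\mathbb R)$, with $\theta'=p\rho_x$. Moreover
$$\int_J\frac{\theta^2}{\rho_x}\,ds=\int_Jq^2\rho_x\,ds<\infty.$$
By (4.3), $\theta$ vanishes at the finite ends of $J$, and it also vanishes at infinity. So $\int_Jp\rho_x\,ds=0$ for every $J$. Therefore $\int fp\,dm=0$ for every $k$-constant $f\in L^2(m)$. This means that $(f,0)$ lies in the closure of the graph of $\partial_k$. ∎

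**Theorem 4.2.** *Let $m\in\mathcal G^b$ satisfy (1.3) for every $k\in K$. Then*
$$\mathcal G^b_{m,ac}=\{\mu\in\mathcal I_{m,ac}: b_k\in L^1(\mu)\text{ for all }k\},$$
*and the following statements are equivalent.*

*i) $\mathcal E_m$ is irreducible.*

*ii) $\mathcal G^b_{m,ac}=\{m\}$.*

*iii) $m$ is extremal in $\mathcal G^b$.*

*Proof.* Let $f$ be a probability density. By symmetry, $f\cdot m$ is invariant exactly when $f$ is harmonic. By Theorem 2.1 and the Markov property, this holds exactly when all the $f\wedge n$ are harmonic, that is, have zero energy. By Lemma 4.1, b) and the remark before the lemma, this means that $f$ is $k$-constant for all $k$. Lemma 4.1, a) now gives the first assertion, and also i) ⇒ ii).

ii) ⇒ iii) holds because convex components of $m$ are absolutely continuous with respect to $m$.

iii) ⇒ i). If i) fails, there is a nonconstant $g$ of zero energy. After truncating and normalizing, we may assume $|g|\le1$ and $m(g)=0$. Then $(1\pm g)\cdot m$ are distinct Gibbs states with average $m$. ∎

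Condition (1.3) cannot be weakened to any other condition on the distributions of the $|b_k|$.

**Theorem 4.3.** *Let $\beta\ge0$ be a decreasing integrable function on $(0,1)$, and put $\omega(t)=\int_0^t\beta$. Suppose $\int_0^1\omega^{-2}dt<\infty$. Then for $E=\mathbb R$ and $K=\{1\}$ there are $b$ and $m\in\mathcal G^b$, with $b^*=\beta$ a.e., such that $\mathcal E_m$ is irreducible and $m$ is not extremal.*

*Proof.* Put $r(t)=\frac14\omega(4t)$ on $[0,\frac14]$, and extend $r$ to an even function of period $\frac12$. Then $r^{-2}$, and hence $r^{-1}$, is locally integrable. So $S(t)=\int_0^tr^{-1}$ is a homeomorphism of $[-\frac12,\frac12]$ onto some $[-L,L]$.

Let $m$ be the image of Lebesgue measure under $S$. Its density is $\rho=r\circ S^{-1}$ on $[-L,L]$, and $0$ elsewhere. It is absolutely continuous and vanishes at $0$ and $\pm L$. The function $b=\rho'/\rho=r'\circ S^{-1}$ satisfies $b^*=\beta$, and $m\in\mathcal G^b$.

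Since $\rho(0)=0$, both $2\cdot1_{(0,\infty)}m$ and $2\cdot1_{(-\infty,0)}m$ are Gibbs states. So $m$ is not extremal.

On the other hand, $N=\int_{-L}^L\rho^{-1}ds=\int_{-1/2}^{1/2}r^{-2}dt$ is finite. By the Cauchy–Schwarz inequality, the oscillation of a smooth $\varphi$ on $[-L,L]$ is at most $\big(N\int\varphi'^2dm\big)^{1/2}$. So every element of zero energy is constant. ∎

**Remark 4.4.** a) If $b_k\in L^2(m)$, then $\omega_k(t)^2\le\|b_k\|_2^2\,t$, so (1.3) holds. It also holds if $m(|b_k|>\lambda)=O(\lambda^{-2}\log\lambda)$, since then $\omega_k(t)^2=O(t\log(1/t))$. This covers, for instance, densities with a simple zero such as $|s|e^{-s^2}$, for which $b\notin L^2(m)$. By Theorem 4.3, the equivalence can fail for tails of order $\lambda^{-2}(\log\lambda)^{1+\varepsilon}$, for every $\varepsilon>0$.

b) That a square integrable logarithmic derivative keeps the diffusion away from the zeros of the density is classical; see [12]. Estimate (4.3) is the analytic form of this mechanism along lines, under the optimal hypothesis.
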